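\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Heat kernel coefficients on K\"ahler manifolds via ear decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xu deduced from Polterovich's formula a graph theoretic expression for all heat kernel coefficients of a K\"ahler manifold. We give a short proof directly from the heat equation. Its main point is that, once the inverse metric is expanded in a geometric series, the complex Laplacian acts on graphs by attaching an ear.
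\end{abstract}

\maketitle

\section{Introduction}

The Laplace operator on a K\"ahler manifold $M$ of complex dimension $d$, with metric $ds^2=2g_{i\bar j}\,dz_i\,d\bar z_j$, is
$$\Delta=-2\square,\qquad \square=g^{i\bar j}\partial_i\partial_{\bar j}.$$
Let $H(x,y,t)$ be its heat kernel (the minimal one if $M$ is not compact). It is smooth for $t>0$, symmetric in $x,y$, solves $(\partial_t+\Delta_y)H=0$, and satisfies
\begin{equation}\label{eqH}
H\geq0,\qquad \int_M H(x,y,t)\,dV(y)\leq1,\qquad \lim_{t\to0^+}\int_M H(x,y,t)f(y)\,dV(y)=f(x)
\end{equation}
for $f\in C_c^\infty(M)$; see \cite{Gri}. The heat kernel coefficients $a_n$ are defined by the Minakshisundaram--Pleijel expansion \cite{MP}
\begin{equation}\label{eqexp}
H(x,x,t)\sim(4\pi t)^{-d}\sum_{n\geq0}a_n(x)t^n,\qquad t\to0^+.
\end{equation}

Starting from the resolvent expansion of Agmon and Kannai \cite{AK}, Polterovich \cite{Pol,Pol2} expressed $a_n$, on any Riemannian manifold, through powers of the Laplacian applied to powers of the distance. Weingart \cite{Wei} derived this formula in another way, from the off-diagonal expansion of $H$. In the K\"ahler case, Liu and Xu \cite{LX} determined the coefficient of every contraction of metric jets in $a_n$. Such contractions are encoded by stable directed graphs $G$, and their theorem reads
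\begin{equation}\label{eqmain}
a_n=\sum_{G:\,w(G)=n}^{\text{stable}}z(G)\,G,\qquad
z(G)=\frac{(-1)^{|V(G)|}2^{w(G)}}{|\Aut(G)|}\sum_{C\in\mathscr C(G)}\frac{(-1)^{\mathfrak m(C)}\varphi(\Gamma_C)}{(\mathfrak m(C)+w(G))!}.
\end{equation}
Here $w(G)=|E(G)|-|V(G)|$, the inner sum is over the sets $C$ of edges of $G$, and $\mathfrak m(C)=|C|$. The pointed graph $\Gamma_C$ arises by cutting the edges in $C$, and $\varphi$ is a recursively defined graph invariant (Definitions \ref{dfgraph} and \ref{dfphi}).

The proof in \cite{LX} takes as input a version of Polterovich's formula valid in K\"ahler normal coordinates. It computes $\square^k$ by the method of tree expansions for covariant derivatives, applies the result to $|z|^{2j}$, and removes the dependence on $d$ by two binomial identities. We know of no other proof in the literature.

In this paper we prove \eqref{eqmain} with none of these ingredients (Theorem \ref{main}). The invariant $\varphi$ counts ear decompositions (Lemma \ref{lemphi}). By the Leibniz rule, ear decompositions also index the terms of certain differential operators $X_k$ (Proposition \ref{propear}). Applied to the Gaussian, these operators give an approximate heat kernel, because a sum telescopes (Lemma \ref{lemheat}). Evaluating at the origin then gives \eqref{eqmain} term by term. The only facts about $H$ that we use are those listed before \eqref{eqexp}; the existence of the expansion comes out of the proof.

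\begin{remark}
Several of the ideas are borrowed. The $X_k$ are the Agmon--Kannai operators in Polterovich's form \cite{Pol,Pol2}, and their generating series is Weingart's difference operator \cite{Wei}. Lemma \ref{lemheat} is a heat kernel version of expansions found in those papers, so its statement is not new; we prove it by the classical Duhamel argument. Growing graphs by successive arcs, and passing between pairings and cuts, both appear in \cite{LX}. Ear decompositions are standard in graph theory \cite{BG}, and Wick contractions are standard in diagrammatic heat kernel expansions, for example \cite{MN}. Our contribution is to identify the terms of $X_k$ with the ear decompositions that have no loop at the base point. This is what makes the tree expansions and the binomial identities unnecessary.
\end{remark}

\section{A proof of the graph theoretic formula}\label{secproof}

The first two definitions are those of \cite{LX}.

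\begin{definition}\label{dfgraph}
Graphs are finite and directed. They may be empty or disconnected, and may have loops and parallel edges. Automorphisms act on both vertices and edges. A \emph{pointed graph} $\Gamma$ has a distinguished vertex $\bullet$, which all isomorphisms preserve. The other vertices are \emph{ordinary}, as are all vertices of an unpointed graph. We write $V$ for the set of ordinary vertices and $E$ for the set of edges. The \emph{weight} is $w=|E|-|V|$. A graph is \emph{stable} if every ordinary vertex has outdegree $\deg^+\geq2$ and indegree $\deg^-\geq2$.

For an unpointed graph $G$, let $\mathscr C(G)$ be the set of subsets $C\subseteq E(G)$, and put $\mathfrak m(C)=|C|$. The pointed graph $\Gamma_C$ is formed by adding a vertex $\bullet$ and replacing each edge $u\to v$ of $C$ by two edges $u\to\bullet$ and $\bullet\to v$. Thus $w(\Gamma_C)=w(G)+\mathfrak m(C)$.
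\end{definition}

\begin{definition}\label{dfphi}
For a pointed graph $\Gamma$, the number $\varphi(\Gamma)$ is given by the first of the following rules that applies.
\begin{enumerate}
\item[(i)] It is $0$ if $\Gamma$ is not strongly connected.
\item[(ii)] It is $l!$ if $\Gamma$ consists of $\bullet$ and $l$ loops.
\item[(iii)] If an ordinary vertex $v$ has $\deg^+(v)=\deg^-(v)=1$, it is $\varphi(\Gamma/v)$, where $\Gamma/v$ is obtained by erasing $v$ and merging its two edges.
\item[(iv)] Otherwise it is $\sum_{e\in E(\Gamma)}\varphi(\Gamma-e)$, where $\Gamma-e$ keeps all the vertices.
\end{enumerate}
\end{definition}

\begin{definition}
To \emph{attach an ear} to a graph is to choose two vertices $u,v$, possibly equal, and add a directed path from $u$ to $v$ with $r\geq0$ new inner vertices and $r+1$ new edges. An \emph{ear decomposition} $\mathcal E$ of a pointed graph $\Gamma$ is a sequence of paths in $\Gamma$ whose successive attachment as ears builds $\Gamma$ from the single vertex $\bullet$.
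\end{definition}

Each ear raises the weight by one, so $\mathcal E$ has $w(\Gamma)$ ears. Listing the ears in turn, each from start to end, orders the edges of $\Gamma$ linearly. Hence the pair $(\Gamma,\mathcal E)$ is \emph{rigid}: its only automorphism is the identity.

\begin{lemma}\label{lemphi}
$\varphi(\Gamma)$ is the number of ear decompositions of $\Gamma$.
\end{lemma}

\begin{proof}
We check that this number obeys the four rules. Attaching an ear preserves strong connectivity, which gives (i), and (ii) is clear. In (iii), the ear that creates $v$ uses both edges at $v$, so erasing $v$ is a bijection on ear decompositions. In (iv), the last ear has no inner vertex, since such a vertex would have $\deg^+=\deg^-=1$. So an ear decomposition is the same as an edge $e$ preceded by an ear decomposition of $\Gamma-e$.
\end{proof}

Fix $n\geq0$ and $x\in M$. Repeated indices are summed from $1$ to $d$, and further subscripts denote partial derivatives. Take K\"ahler normal coordinates $z$ centered at $x$ \cite{Boc}, so that
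\begin{equation}\label{eqnormal}
g_{i\bar j}(0)=\delta_{ij},\qquad g_{i\bar jk_1\dots k_r}(0)=g_{i\bar j\bar l_1\dots\bar l_r}(0)=0
\end{equation}
for $r\geq 1$ up to a high order ($3n+1$ is enough). By the K\"ahler condition, $g_{i\bar j}=\delta_{ij}+\Phi_{i\bar j}$ near $0$ for some smooth function $\Phi$.

A pointed graph $\Gamma$ acts on functions $f$ as follows. Put $f$ at $\bullet$ and $\Phi$ at each ordinary vertex, and label the edges by indices. An edge labeled $i$ applies $\partial_i$ to the function at its tail and $\partial_{\bar i}$ to the function at its head. Then $\Gamma(f)$ is the product over all vertices, summed over all labelings. For a stable unpointed graph $G$, the same rule at $z=0$ gives a contraction of jets of $g$. This is the number denoted by $G$ in \eqref{eqmain}.

Let $\square_0=\partial_i\partial_{\bar i}$, and define differential operators near $0$ by
\begin{equation}\label{eqX}
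X_0=1,\qquad X_{k+1}=\square X_k-X_k\square_0 .
\end{equation}

\begin{proposition}\label{propear}
For every smooth $f$ we have the identity of Taylor series at $0$
\begin{equation}\label{eqear}
X_kf=\sum_{(\Gamma,\mathcal E)}(-1)^{|V(\Gamma)|}\,\Gamma(f).
\end{equation}
The sum is over isomorphism classes of pairs in which $\Gamma$ is a pointed graph of weight $k$ with no loop at $\bullet$, and $\mathcal E$ is an ear decomposition of $\Gamma$.
\end{proposition}

\begin{proof}
The sum converges as a formal power series, because $\Phi_{i\bar j}(0)=0$ and all but at most $2k$ ordinary vertices of $\Gamma$ carry a factor $\Phi_{i\bar j}$ with no further derivative. The case $k=0$ is trivial. The geometric series for the inverse of $(\delta_{ij}+\Phi_{i\bar j})$ gives
$$\square=\sum_{r\geq0}(-1)^r\,\Phi_{i_1\bar i_0}\Phi_{i_2\bar i_1}\cdots\Phi_{i_r\bar i_{r-1}}\,\partial_{i_0}\partial_{\bar i_r}.$$
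Apply the $r$th term to $\Gamma(f)$. By the Leibniz rule, $\partial_{i_0}$ falls on some vertex $u$ and $\partial_{\bar i_r}$ on some vertex $v$. The result is $(-1)^r$ times the graph $\Gamma$ with an ear from $u$ to $v$ attached, whose edges are labeled $i_0,\dots,i_r$. So $\square$ attaches an ear in every possible way, with one sign for each new vertex.

The only ear that creates a loop at $\bullet$ has $r=0$ and $u=v=\bullet$. It contributes $\Gamma(\square_0f)$, which is exactly what \eqref{eqX} subtracts. By rigidity, different choices of $(u,v,r)$ give non-isomorphic pairs. So each class of weight $k+1$ occurs exactly once, arising from the class obtained by removing its last ear.
\end{proof}

The Gaussian $p_t(z)=(2\pi t)^{-d}e^{-|z|^2/t}$ satisfies $\partial_tp_t=\square_0p_t$.

\begin{lemma}\label{lemheat}
For every $N\geq0$, as $t\to0^+$,
$$H(x,x,t/2)=\sum_{k=0}^N\frac{t^k}{k!}(X_kp_t)(0)+O\big(t^{(N+1)/3-d}\big).$$
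\end{lemma}

\begin{proof}
We claim that $X_k$ is a finite sum of terms $b\,\partial^\mu$, where $b$ is smooth, $b=O(|z|^\nu)$ for an integer $\nu\geq0$, and $3|\mu|-\nu\leq4k$. Indeed,
$$X_{k+1}=[\square_0,X_k]+(\square-\square_0)X_k.$$
A new derivative raises $3|\mu|-\nu$ by at most $1$ if it falls on $b$, and by $3$ otherwise. In the commutator, at least one of the two new derivatives falls on $b$. The coefficients of $\square-\square_0$ are $O(|z|^2)$ by \eqref{eqnormal}. So the increase is at most $1+3=4$ in the first summand and $3+3-2=4$ in the second, which proves the claim.

By scaling, $|z|^\nu|\partial^\mu p_t|\leq c\,t^{(\nu-|\mu|)/2}p_{2t}$. Since $|\mu|-\nu\leq4k/3$, on a small ball $B$ around $0$ we obtain
\begin{equation}\label{eqbound}
t^k|X_kp_t|\leq c_k\,t^{k/3}p_{2t},\qquad 0<t\leq1.
\end{equation}
Thus the lemma for one $N$ implies it for all smaller $N$, and we may assume $N\geq3d$.

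By \eqref{eqX}, the following sum telescopes:
$$(\partial_t-\square)\sum_{k=0}^N\frac{t^k}{k!}X_kp_t=-\frac{t^N}{N!}X_{N+1}p_t .$$
Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $0$, and put $F_t=\chi\sum_{k=0}^N\frac{t^k}{k!}X_kp_t$. Terms containing a derivative of $\chi$ are exponentially small as $t\to0^+$. So \eqref{eqbound} gives
$$\sup_M|(\partial_t-\square)F_t|=O(t^{\alpha-1}),\qquad \alpha=(N+1)/3-d>0.$$
Moreover $F_t\,dV$ tends to the Dirac mass at $x$. Indeed, $dV$ is $2^d\det(g_{i\bar j})$ times Lebesgue measure, so the term $k=0$ is an approximate identity, and the other terms have $L^1$ norm $O(t^{1/3})$ by \eqref{eqbound}.

For $0<s<t$ let $h(s)=\int_MH(x,y,\frac{t-s}2)F_s(y)\,dV(y)$. Then $h(0^+)=H(x,x,t/2)$, and $h(t^-)=F_t(x)$ by \eqref{eqH}. The heat equation, Green's formula and \eqref{eqH} give
$$h'(s)=\int_MH\big(x,y,\tfrac{t-s}2\big)\,(\partial_s-\square)F_s(y)\,dV(y)=O(s^{\alpha-1}),$$
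uniformly in $t\leq1$. Integrating over $0<s<t$ finishes the proof.
\end{proof}

\begin{theorem}[Liu--Xu \cite{LX}]\label{main}
For every K\"ahler manifold $M$, every $x\in M$ and every $n\geq0$,
$$a_n(x)=\sum_{G:\,w(G)=n}^{\text{stable}}\frac{(-1)^{|V(G)|}2^n}{|\Aut(G)|}\sum_{C\in\mathscr C(G)}\frac{(-1)^{\mathfrak m(C)}\varphi(\Gamma_C)}{(\mathfrak m(C)+n)!}\,G,$$
the outer sum being over isomorphism classes of stable graphs of weight $n$.
\end{theorem}

\begin{proof}
Take $N=3n$ in Lemma \ref{lemheat}, and evaluate \eqref{eqear} at $z=0$ with $f=p_t$. Every ordinary vertex of $\Gamma$ has $1\leq\deg^\pm\leq k\leq3n$. If either degree is $1$, the factor at that vertex vanishes by \eqref{eqnormal}. So only stable $\Gamma$ contribute.

The factor at $\bullet$ is given by Wick's rule:
$$\partial_{i_1}\cdots\partial_{i_m}\partial_{\bar j_1}\cdots\partial_{\bar j_l}\,e^{-|z|^2/t}\big|_{z=0}
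=\delta_{lm}\,(-1/t)^m\sum_{\sigma\in S_m}\prod_{a=1}^m\delta_{i_aj_{\sigma(a)}} .$$
Each term matches the $m$ edges entering $\bullet$ with the $m$ edges leaving it. Since there is no loop at $\bullet$, its effect is to delete $\bullet$ and fuse each matched pair $u\to\bullet$, $\bullet\to v$ into one edge $u\to v$. This produces a stable graph $G$ with a set $C$ of $m$ fused edges, and $\Gamma=\Gamma_C$. Conversely, $(G,C)$ determines both $\Gamma$ and the matching.

As $(\Gamma,\mathcal E)$ is rigid, the resulting terms are indexed by the isomorphism classes of triples $(G,C,\mathcal E)$, where $G$ is stable, $C\in\mathscr C(G)$, and $\mathcal E$ is an ear decomposition of $\Gamma_C$. Since $k=w(G)+\mathfrak m(C)$, we get
\begin{equation}\label{eqtriples}
(2\pi t)^dH(x,x,t/2)=\sum_{\substack{(G,C,\mathcal E)\\ w(G)+\mathfrak m(C)\leq3n}}\frac{(-1)^{|V(G)|+\mathfrak m(C)}}{(w(G)+\mathfrak m(C))!}\,G\;t^{w(G)}+O(t^{n+1/3}).
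\end{equation}
A stable graph has $|E|\geq2|V|$, so $\mathfrak m(C)\leq|E(G)|\leq2w(G)$. Hence the sum is finite, and it includes all triples with $w(G)\leq n$.

By rigidity again, $\Aut(G)$ acts freely on the pairs $(C,\mathcal E)$. So by Lemma \ref{lemphi}, the number of classes with given $G$ and $\mathfrak m(C)=m$ is
$$\frac1{|\Aut(G)|}\sum_{C:\,\mathfrak m(C)=m}\varphi(\Gamma_C).$$
Finally, the coefficient of $t^n$ on the left of \eqref{eqtriples} is $2^{-n}a_n(x)$ by \eqref{eqexp}.
\end{proof}

The product rule of \cite{LX} also follows at once.

\begin{proposition}
Let $G$ be a stable graph with connected components $G_1,\dots,G_q$, and let $S$ be the group of permutations of the components that preserve their isomorphism types. Then $z(G)=z(G_1)\cdots z(G_q)/|S|$.
\end{proposition}

\begin{proof}
Write $C=C_1\cup\dots\cup C_q$ with $C_j\in\mathscr C(G_j)$. Since $\bullet$ is never an inner vertex of an ear, an ear decomposition of $\Gamma_C$ is a shuffle of ear decompositions of the $\Gamma_{C_j}$. Therefore $\varphi(\Gamma_C)/w(\Gamma_C)!=\prod_j\varphi(\Gamma_{C_j})/w(\Gamma_{C_j})!$. Now use $|\Aut(G)|=|S|\prod_j|\Aut(G_j)|$.
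\end{proof}

\section{Computing $a_1$ and $a_2$}

The following examples check the normalizations. They are not needed for the proof.

\begin{example}\label{exone}
Let $G$ be one vertex $v$ with $n+1$ loops, where $n\geq1$, and cut $m$ of the loops. The first ear of $\Gamma_C$ is one of the $m^2$ paths $\bullet\to v\to\bullet$, and the other edges follow in any order. So $\varphi(\Gamma_C)=m^2(m+n-1)!$. Writing $\frac{m^2}{m+n}=m-n+n^2\int_0^1s^{m+n-1}ds$, we find
$$z(G)=-\frac{2^n}{(n+1)!}\sum_{m=0}^{n+1}(-1)^m\binom{n+1}{m}\frac{m^2}{m+n}=-\frac{2^n\,n\cdot n!}{(2n+1)!}.$$
For $n=1$ there is no other stable graph, so $a_1=-\frac13g_{i\bar ij\bar j}$. This is one sixth of the Riemannian scalar curvature.
\end{example}

\begin{example}
Let $G$ be stable with two vertices, and let $e_{ab}$ be the number of edges from $a$ to $b$ in $\Gamma_C$. The first ear either passes through both vertices, or through only one of them, $u$. In the second case, the ear creating the other vertex $v$ must precede all other ears that contain an edge at $v$. Hence
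$$\frac{\varphi(\Gamma_C)}{(w(\Gamma_C)-1)!}=\sum_{(u,v)}\left(e_{\bullet u}e_{uv}e_{v\bullet}+\frac{e_{\bullet u}e_{u\bullet}(e_{\bullet v}+e_{uv})(e_{v\bullet}+e_{vu})}{e_{\bullet v}+e_{uv}+e_{v\bullet}+e_{vu}+e_{vv}-1}\right),$$
summed over the two orderings of the vertices. In weight $2$, the sums $\Sigma_m=\sum_{\mathfrak m(C)=m}\varphi(\Gamma_C)$ are as follows.
$$\begin{array}{c|c|cccc|c}
G&|\Aut(G)|&\Sigma_1&\Sigma_2&\Sigma_3&\Sigma_4&z(G)\\ \hline
g_{i\bar ij\bar j}\,g_{k\bar kl\bar l}&8&0&24&320&1280&1/18\\
g_{i\bar ik\bar l}\,g_{j\bar jl\bar k}&2&6&106&608&1280&23/90\\
g_{i\bar jk\bar l}\,g_{j\bar il\bar k}&8&16&208&896&1280&7/45
\end{array}$$
Together with Example \ref{exone} for $n=2$, this gives
$$a_2=-\frac2{15}g_{i\bar ij\bar jk\bar k}+\frac1{18}g_{i\bar ij\bar j}g_{k\bar kl\bar l}+\frac{23}{90}g_{i\bar ik\bar l}g_{j\bar jl\bar k}+\frac7{45}g_{i\bar jk\bar l}g_{j\bar il\bar k}.$$
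This agrees with \cite[\S3]{LX}, where it is converted into the classical curvature expression.
\end{example}

\end{document}
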